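\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dinv}{\partial_{\mathrm{inv}}}
\newcommand{\ob}{\overline{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title[Logarithmic differentials and Iwasawa cohomology]{Logarithmic differentials and Iwasawa cohomology for Lubin-Tate extensions}
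\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11S25, 11S31}
\keywords{Iwasawa cohomology, explicit reciprocity law, Lubin-Tate formal groups, Coleman power series, field of norms, Cartier operator}

\begin{document}

\begin{abstract}
Schneider and Venjakob showed that the Iwasawa cohomology of a Galois representation over a Lubin-Tate tower is computed by the operator $\psi-1$ on a twist of its $(\varphi_L,\Gamma_L)$-module, and that in this description the Kummer map becomes the logarithmic derivative of the Coleman power series. We give a short proof of both theorems. It rests on a two term resolution of the multiplicative group of the separable closure of the field of norms. The first theorem is obtained without any duality theory, and the second without the Schmid-Witt residue formula and without class field theory in characteristic $p$.
\end{abstract}

\maketitle

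\section{Introduction}

The logarithmic derivative of the Coleman power series \cite{Col} of a norm compatible system of units is fixed by the operator $\psi$. For the cyclotomic tower Fontaine recognized in this fact the first case of a description of all Iwasawa cohomology groups by $(\varphi,\Gamma)$-modules (see \cite{CC}). Schneider and Venjakob \cite{SV} carried his theory over to the Lubin-Tate tower $L_\infty=\bigcup_n L_n$ of any finite extension $L$ of $\mathbb{Q}_p$. They have two main results. The first (\cite{SV} Thm.\ 5.13) is the exact sequence
\begin{equation*}
 0 \to H^1_{Iw}(L_\infty/L,V) \xrightarrow{Exp^*} D_{LT}(V(\tau^{-1})) \xrightarrow{\psi-1} D_{LT}(V(\tau^{-1})) \to H^2_{Iw}(L_\infty/L,V) \to 0
\end{equation*}
for any finitely generated $o_L$-representation $V$ of $G_L$, where $\tau=\chi_{cyc}\chi_{LT}^{-1}$. The second (\cite{SV} Thm.\ 6.2) is the explicit reciprocity law
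\begin{equation*}
 Exp^*(\kappa(u)\otimes t_0^*) = -\,\frac{\dinv\, g_{u,t_0}}{g_{u,t_0}}
\end{equation*}
which relates the Kummer class $\kappa(u)$ of $u\in\varprojlim_n L_n^\times$ to its Coleman power series $g_{u,t_0}$. The reciprocity laws of Bloch-Kato and of Kato for Lubin-Tate groups have been deduced from it (\cite{SV} \S8, \cite{SaV}).

In \cite{SV} the exact sequence is the Pontrjagin dual of an Artin-Schreier sequence. This requires local Tate duality, a topological duality theory for $(\varphi_L,\Gamma_L)$-modules, and the strictness of $\varphi-1$. As $Exp^*$ is then only known as a transpose, the reciprocity law needs a separate and longer proof. It is moved to characteristic $p$ by a theorem of Laubie \cite{Lau}, and there it is derived, following Fontaine \cite{Fon}, from a Schmid-Witt formula for ramified Witt vectors, which takes up \S7 of \cite{SV}. The later treatments known to us keep to this route (cf.\ \cite{KV}, \cite{Ven}).

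Here we start from Coleman's map and derive the exact sequence from it. Let $\bE$ be the separable closure of the field of norms of $L_\infty$, with Galois group $H_L$, and let $\Omega$ be the module of differentials of its usual lift $\bA$ to characteristic zero. In section \ref{sec:Cartier} we observe that $\psi$ reduces to a power of the Cartier operator. For finite $W$ this makes the sequence
\begin{equation*}
 0 \longrightarrow \bE^\times\otimes W \longrightarrow \Omega\otimes W \xrightarrow{\;1-\psi\;} \Omega\otimes W \longrightarrow 0
\end{equation*}
exact, the first map being the logarithmic derivative of the Coleman lift. In section \ref{sec:Iwasawa} we use Kummer theory to show that
\begin{equation*}
 H^{i+1}_{Iw}(L_\infty/L,W(1)) \cong H^i(H_L,\bE^\times\otimes W) \qquad\text{for $i=0,1$.}
\end{equation*}
The two facts together give the exact sequence (Thm.\ \ref{main1}), with a first map that satisfies the reciprocity law by construction. In section \ref{sec:Kummer} we check that this map is $-Exp^*$, which gives the reciprocity law in its original form (Thm.\ \ref{main2}). The only value of a norm residue symbol needed for this is that of an unramified character on a prime element.

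No result of \cite{SV} is used. Besides the construction of $D_{LT}$ and of Coleman power series, we rely on the field of norms, on Cartier's description of logarithmic differentials, and on basic facts about the cohomology of $p$-adic fields, all of which are stated below. Several steps have well known models. The Lemmas \ref{dlog} and \ref{lift} go back to Coleman (cf.\ \cite{CC} \S V and \cite{SV} \S\S2--3), and Lemma \ref{residue} is proved much as in \cite{SV} \S3. Our resolution is a variant of the one by which logarithmic de Rham-Witt forms compute Brauer groups in characteristic $p$ (cf.\ \cite{KF}, \cite{GS} \S9.2). Effaceability was used in a similar way by Herr \cite{Her}. The contribution of this note is to apply such a resolution directly to Iwasawa cohomology.

\section*{Notation}

Let $L/\mathbb{Q}_p$ be finite, with ring of integers $o_L$, prime element $\pi$, and residue field $k$ of order $q=p^f$. Let $LT$ be a Lubin-Tate formal $o_L$-module for $\pi$ with coordinate $Z$. Its invariant derivation is $\dinv=g_{LT}^{-1}\frac{d}{dZ}$, where $g_{LT}=\log_{LT}'\in o_L[[Z]]^\times$, and satisfies $\dinv(g\circ[a])=a\cdot(\dinv g)\circ[a]$ for $a\in o_L$. We fix a generator $t_0=(t_{0,n})_n$ of the Tate module $T$ and let $t_0^*$ be the dual generator of $T^*=\Hom_{o_L}(T,o_L)$. The group $G_L=\Gal(\overline{L}/L)$ acts on $T$ by $\chi_{LT}$ and on $o_L(\tau):=T^*(1)$ by $\tau$. We put $L_n=L(t_{0,n})$, $H_L=\Gal(\overline{L}/L_\infty)$, and $\Gamma_L=G_L/H_L$. Tensor products are over $o_L$, except that they are over $\mathbb{Z}$ if one factor is a multiplicative group.

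We use the coefficient ring $\bA$ of \cite{KR} \S1. It is a complete discrete valuation ring with prime element $\pi$, on which $G_L$ and a lift $\varphi$ of the $q$-Frobenius act by commuting $o_L$-algebra endomorphisms. It contains an element $\omega$, attached to $t_0$, with $\varphi(\omega)=[\pi](\omega)$ and $\sigma(\omega)=[\chi_{LT}(\sigma)](\omega)$. The subring $\bA_L=\bA^{H_L}$ is the $\pi$-adic completion of $o_L((\omega))$, and $\bA$ is the completion of its maximal unramified extension. The residue field $\bE$ of $\bA$ is a separable closure of $\bE_L=k((\ob))$, and $H_L=\Gal(\bE/\bE_L)$. For $V$ in the category $\Rep_{o_L}(G_L)$ of finitely generated $o_L$-modules with a continuous linear $G_L$-action one puts
\begin{equation*}
 D_{LT}(V)=(\bA\otimes V)^{H_L} \qquad\text{and}\qquad H^i_{Iw}(L_\infty/L,V)=\varprojlim_n H^i(L_n,V) \ ,
\end{equation*}
the limit being taken along corestriction. Then $D_{LT}(V)$ is a finitely generated etale $\varphi$-module over $\bA_L$ which spans $\bA\otimes V$ over $\bA$.

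The letter $K$ always denotes a finite Galois extension of $L$. We put $K_n=KL_n$, $K_\infty=KL_\infty$, $H_K=\Gal(\overline{L}/K_\infty)$, and $\bE_K=\bE^{H_K}$. We will use the following classical results.

\smallskip
\noindent\textbf{(N)} \emph{The field of norms} (\cite{Win} \S\S2--4, cf.\ \cite{KR} Lemma 1.4). There are $G_L$-equivariant isomorphisms $\varprojlim_n K_n^\times\cong\bE_K^\times$, the limit being taken along the norm maps. They respect the normalized valuations. For $K\subseteq K'$ the inclusion $\bE_K\subseteq\bE_{K'}$ corresponds to the inclusions $K_n\subseteq K_n'$ for large $n$. The integers of $\bE$ lie in $\varprojlim_{x\mapsto x^q}o_{\mathbb{C}_p}/\mathfrak{a}$, where $\mathfrak{a}=\{x: |x|\le c\}$ with $c<1$ close to $1$. In these terms $\ob=(t_{0,n} \bmod \mathfrak{a})_n$, and a norm compatible sequence $(u_n)_n$ of integers of the fields $L_n$ corresponds to $(u_n \bmod \mathfrak{a})_n$.

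\smallskip
\noindent\textbf{(C)} \emph{The Cartier operator} (\cite{Car}, \cite{GS} \S9.2). Let $F$ be a field of characteristic $p$ with $[F:F^p]=p$. There is an additive map $C:\Omega^1_F\to\Omega^1_F$ with $C(a^p\eta)=aC(\eta)$ such that $u\mapsto du/u$ induces an isomorphism $F^\times/F^{\times p}\cong\ker(1-C)$.

\smallskip
\noindent\textbf{(G)} \emph{Galois cohomology} (\cite{Se1} XIII \S3, \cite{Se2} II \S5). Let $F/L$ be finite. The groups $H^i(F,-)$ with finite coefficients are finite, and they vanish for $i>2$. If $W$ is a finite $o_L$-module with trivial action, then the Kummer map and the invariant map give isomorphisms $F^\times\otimes W\cong H^1(F,W(1))$ and $\inv:H^2(F,W(1))\cong W$. Corestriction corresponds to the norm, resp.\ to the identity. Restriction corresponds to the inclusion, resp.\ to multiplication by the degree.

\section{Coleman lifts and the Cartier operator}\label{sec:Cartier}

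Since $\bE$ is separable over $k((\ob))$, the elements $1,\ob,\ldots,\ob^{q-1}$ form a basis of $\bE$ over $\bE^q$. By completeness $1,\omega,\ldots,\omega^{q-1}$ is a basis of $\bA$ over $\varphi(\bA)$. Let $\mathrm{Tr}$ and $\mathrm{Norm}$ be the trace and the norm of this ring extension. As $\bE/\bE^q$ is purely inseparable, they reduce modulo $\pi$ to the zero map and to the $q$th power map. Hence the formulas
\begin{equation*}
 \varphi\circ\psi=\pi^{-1}\mathrm{Tr} \qquad\text{and}\qquad \varphi\circ\cN=\mathrm{Norm}
\end{equation*}
define $G_L$-equivariant maps $\psi,\cN:\bA\to\bA$, and we have
\begin{equation}\label{f:projection}
 \psi(\varphi(a)b)=a\psi(b) \qquad\text{and}\qquad \cN(a)\equiv a \bmod \pi \ .
\end{equation}
We also write $\varphi$ and $\psi$ for $\varphi\otimes\id$ and $\psi\otimes\id$ on $\bA\otimes V$. On $D_{LT}(V)$ this $\psi$ is the usual operator, since it sends $a\varphi(m)$ to $\psi(a)m$ for $a\in\bA_L$ and $m\in D_{LT}(V)$.

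An $o_L$-linear derivation extends uniquely to localizations, to unramified extensions, and to $\pi$-adic completions. So $\dinv$ extends from $o_L[[\omega]]$ to $\bA$, and by uniqueness the relations
\begin{equation}\label{f:commute}
 \dinv\circ\varphi=\pi\,\varphi\circ\dinv \qquad\text{and}\qquad \dinv\circ\sigma=\chi_{LT}(\sigma)\,\sigma\circ\dinv \quad\text{for $\sigma\in G_L$}
\end{equation}
remain true on $\bA$. We put
\begin{equation*}
 \Omega:=\bA\otimes T \qquad\text{and}\qquad da:=\dinv(a)\otimes t_0 \ .
\end{equation*}
By \eqref{f:commute} the derivation $d:\bA\to\Omega$ is $G_L$-equivariant. We have $\Omega=\bA\,d\omega$, so that $\Omega/\pi\Omega=\Omega^1_{\bE}$.

\begin{lemma}\label{dlog}
We have $\psi(da)=\pi\,d\psi(a)$ for $a\in\bA$, and $\psi(da/a)=d\cN(a)/\cN(a)$ for $a\in\bA^\times$.
\end{lemma}
\begin{proof}
By \eqref{f:commute} the derivation $\dinv$ preserves $\varphi(\bA)$. We are in characteristic zero, so it extends uniquely to an algebraic closure of the fraction field of $\varphi(\bA)$ and commutes with the Galois group. Therefore
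\begin{equation*}
 \mathrm{Tr}(\dinv a)=\dinv\mathrm{Tr}(a) \qquad\text{and}\qquad \mathrm{Tr}\Big(\frac{\dinv a}{a}\Big)=\frac{\dinv\mathrm{Norm}(a)}{\mathrm{Norm}(a)} \ .
\end{equation*}
Now insert $\mathrm{Tr}=\pi\varphi\psi$ and $\mathrm{Norm}=\varphi\cN$, use \eqref{f:commute}, and cancel $\pi\varphi$.
\end{proof}

\begin{lemma}\label{lift}
Any $u\in\bE^\times$ has a unique lift $\hat{u}\in\bA^\times$ with $\cN(\hat{u})=\hat{u}$.
\end{lemma}
\begin{proof}
For $r\ge1$ we have $\mathrm{Norm}(1+\pi^rb)\equiv1+\pi^r\mathrm{Tr}(b)\equiv1 \bmod \pi^{r+1}$. So $\cN$ maps $1+\pi^r\bA$ into $1+\pi^{r+1}\bA$, which gives uniqueness. If $a$ is any lift of $u$, then \eqref{f:projection} and induction give $\cN^{r}(a)/\cN^{r-1}(a)\in1+\pi^r\bA$. The sequence $\cN^r(a)$ therefore converges to a lift fixed by $\cN$.
\end{proof}

The two lemmas provide a $G_L$-equivariant homomorphism
\begin{equation*}
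 \ell:\bE^\times\longrightarrow\Omega^{\psi=1} \ , \qquad u\longmapsto d\hat{u}/\hat{u} \ .
\end{equation*}

\begin{proposition}\label{resolution}
For any finite $o_L$-module $W$ the sequence
\begin{equation*}
 0 \longrightarrow \bE^\times\otimes W \xrightarrow{\;\ell\otimes\id\;} \Omega\otimes W \xrightarrow{\;1-\psi\;} \Omega\otimes W \longrightarrow 0
\end{equation*}
is exact.
\end{proposition}
\begin{proof}
The sequence is a complex. Its terms are exact functors of $W$, because neither $\bE^\times$ nor $\Omega$ has $p$-torsion. We may therefore assume that $W=k$, so that $\Omega\otimes W=\Omega^1_{\bE}$. The form $du/u$ is the reduction of $\ell(u)$. By \eqref{f:projection} and (C) we get
\begin{equation}\label{f:Cartier}
 \psi\Big(a^q\,\frac{du}{u}\Big)=a\,\frac{du}{u}=C^f\Big(a^q\,\frac{du}{u}\Big) \qquad\text{for $a\in\bE$ and $u\in\bE^\times$.}
\end{equation}
The map $a\mapsto a^q-a$ is surjective on $\bE$. Taking $u=\ob$ we see that $1-\psi$ is surjective.

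The $q$ polynomials $(\ob^q-\ob)/(\ob-c)$, for $c\in k$, span the polynomials of degree $<q$ over $k$ by Lagrange interpolation. Hence they span $\bE$ over $\bE^q$, and so the forms $d(\ob-c)/(\ob-c)$ span $\Omega^1_{\bE}$ over $\bE^q$. Thus \eqref{f:Cartier} shows that $\psi=C^f$ on $\Omega^1_{\bE}$. On the $k$-vector space $\ker(1-C^f)$ the operator $C$ defines a semilinear action of $\Gal(k/\mathbb{F}_p)$. By Galois descent and (C) we conclude that
\begin{equation*}
 \ker(1-\psi)=\ker(1-C)\otimes_{\mathbb{F}_p}k\cong\bE^\times\otimes k \ . \qedhere
\end{equation*}
\end{proof}

Let $\cC$ be the category of finite $o_L$-modules with a continuous linear action of $H_L$. For $W$ in $\cC$ or in $\Rep_{o_L}(G_L)$ we abbreviate $\Omega(W):=(\Omega\otimes W)^{H_L}$.

\begin{corollary}\label{four-term}
The functor $\Omega(-)$ is exact on $\cC$, and for $W$ in $\cC$ we have the exact sequence
\begin{equation*}
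 0 \to H^0(H_L,\bE^\times\otimes W) \xrightarrow{\ell\otimes\id} \Omega(W) \xrightarrow{1-\psi} \Omega(W) \xrightarrow{\;\delta\;} H^1(H_L,\bE^\times\otimes W) \to 0 \ ,
\end{equation*}
where $\delta$ is the connecting homomorphism.
\end{corollary}
\begin{proof}
The modules in Prop.\ \ref{resolution} are discrete $H_L$-modules, and it suffices to see that $H^1(H_L,\Omega\otimes W)=0$. By devissage we may assume that $\pi W=0$. Then $\Omega\otimes W$ is a finite dimensional $\bE$-vector space with a semilinear action. By Hilbert 90 it is a direct sum of copies of $\bE$, and $H^1(H_L,\bE)=0$.
\end{proof}

\section{Iwasawa cohomology}\label{sec:Iwasawa}

Iwasawa cohomology makes sense for any $W$ in $\cC$. Indeed, choose $K$ such that $H_K$ acts trivially on $W$. For large $n$ we have $\Gal(K_n/L_n)=H_L/H_K$, so the action extends to $G_{L_n}$. Any open subgroup of $G_L$ which contains $H_L$ contains $G_{L_n}$ for large $n$. Hence, after increasing $n$, any two extensions agree and any given morphism in $\cC$ is $G_{L_n}$-equivariant. We thus have functors
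\begin{equation*}
 h^i(W):=\varprojlim_{n\gg0}H^i(L_n,W(1)) \qquad\text{and, for any $K$,}\qquad h^i_K(W):=\varprojlim_{n\gg0}H^i(K_n,W(1))
\end{equation*}
on $\cC$. The $h^i$ form a $\delta$-functor, since projective limits of finite groups are exact. We have $h^i=0$ for $i>2$. We also have $h^0=0$, because the groups $H^0(L_n,W(1))$ become stationary and the transition maps then are multiplication by $q$. In particular $h^1$ is left exact.

\begin{proposition}\label{comparison}
There are natural isomorphisms
\begin{equation*}
 e^1:h^1(W)\xrightarrow{\;\cong\;}H^0(H_L,\bE^\times\otimes W) \qquad\text{and}\qquad e^2:h^2(W)\xrightarrow{\;\cong\;}H^1(H_L,\bE^\times\otimes W)
\end{equation*}
for $W$ in $\cC$, with the following properties:
\begin{itemize}
 \item[i.] They commute with the connecting homomorphisms of short exact sequences in $\cC$.
 \item[ii.] If $H_L$ acts trivially on $W$, then $e^1$ sends the system of Kummer classes of the $u_n\otimes w$ to $u\otimes w$, for any $u=(u_n)_n\in\varprojlim_nL_n^\times=\bE_L^\times$ and $w\in W$.
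 \item[iii.] If $W$ lies in $\Rep_{o_L}(G_L)$, then they are $\Gamma_L$-equivariant.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K$ be such that $H_K$ acts trivially on $W$, and put $\Delta:=H_L/H_K$. For large $n$ the fields $K_n$ and $L_{n+1}$ are linearly disjoint over $L_n$, so restriction from $L_n$ to $K_n$ commutes with the transition maps. Let $I:=\Map(\Delta,W)$ with the action $(\sigma F)(x)=\sigma F(\sigma^{-1}x)$ of $H_L$. The group $\Delta$ acts on the object $I$ of $\cC$ by right translations, and the invariants are the constant functions $W\subseteq I$. Shapiro's isomorphism, which is restriction to $K_n$ followed by evaluation at $1$, gives $\Delta$-equivariant identifications $h^i(I)=h^i_K(W)$. Under them the inclusion $W\subseteq I$ induces the restriction map.

\emph{Step 1: Degree one.} As $h^1$ is left exact, restriction is an isomorphism $h^1(W)\cong h^1_K(W)^\Delta$. By (G) and (N) we have
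\begin{equation*}
 h^1_K(W)=\varprojlim_n\,(K_n^\times\otimes W)=(\varprojlim_nK_n^\times)\otimes W=\bE_K^\times\otimes W \ .
\end{equation*}
For the middle identity note that a prime element of $\bE_K$ splits the projective system, for large $n$, as $K_n^\times=\mathbb{Z}\times o_{K_n}^\times$, and that projective limits of compact groups commute with the cokernel of multiplication by $p^r$. We obtain isomorphisms $h^1(W)\cong(\bE_K^\times\otimes W)^{H_L}$, which by (N) are compatible with enlarging $K$. Their direct limit over $K$ is the isomorphism $e^1$. It is natural and satisfies ii.\ and iii.\ by construction.

\emph{Step 2: Degree two.} The residue field of $K_\infty$ is finite. Adjoining an unramified extension we find $K'\supseteq K$ such that the order of $W$ divides $[K'_\infty:K_\infty]$. By (G) the restriction $h^2_K(W)\to h^2_{K'}(W)$ is zero. Hence $h^2(W)\to h^2(I)$ is zero for all sufficiently large $K$. So $h^2$ is effaceable, and the $\delta$-functor $(h^{i+1})_{i\ge0}$ is universal (\cite{Gro} Prop.\ 2.2.1). Since $\bE^\times\otimes-$ is exact on $\cC$, the $H^i(H_L,\bE^\times\otimes-)$ also form a $\delta$-functor. Therefore $e^1$ extends to a natural map $e^2$ satisfying i. For large $K$ the two long exact sequences for $0\to W\to I\to I/W\to0$ show that $e^2$ is the composite
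\begin{align*}
 h^2(W) & \cong \operatorname{coker}\big(h^1(I)\to h^1(I/W)\big) \\
 & \cong \operatorname{coker}\big((\bE^\times\otimes I)^{H_L}\to(\bE^\times\otimes I/W)^{H_L}\big) \\
 & \cong \ker\big(H^1(H_L,\bE^\times\otimes W)\xrightarrow{\mathrm{res}}H^1(H_K,\bE^\times\otimes W)\big) \ .
\end{align*}
Every class in $H^1(H_L,\bE^\times\otimes W)$ restricts to zero for large $K$. Hence $e^2$ is bijective.

If $W$ is a $G_L$-module we may replace $I$ by the $G_L$-module $I':=\Map(\Gal(K/L),W)$, which in $\cC$ is a direct sum of copies of $I$ containing $W$ diagonally. Then $h^1(I'/W)\to h^2(W)$ is surjective and $\Gamma_L$-equivariant, so iii.\ for $e^2$ follows from i.\ and from iii.\ for $e^1$.
\end{proof}

For $W$ in $\cC$ we now define
\begin{equation*}
 j:=(\ell\otimes\id)\circ e^1:h^1(W)\longrightarrow\Omega(W) \qquad\text{and}\qquad \beta:=(e^2)^{-1}\circ\delta:\Omega(W)\longrightarrow h^2(W) \ .
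\end{equation*}

\begin{theorem}\label{main1}
For any $V$ in $\Rep_{o_L}(G_L)$ there is a $\Gamma_L$-equivariant exact sequence
\begin{equation*}
 0 \to H^1_{Iw}(L_\infty/L,V) \xrightarrow{\,j\,} D_{LT}(V(\tau^{-1})) \xrightarrow{\psi-1} D_{LT}(V(\tau^{-1})) \xrightarrow{\,\beta\,} H^2_{Iw}(L_\infty/L,V) \to 0
\end{equation*}
of $o_L$-modules, depending functorially on $V$.
\end{theorem}
\begin{proof}
Put $W:=V(-1)$. Then $V(\tau^{-1})=T\otimes W$ and $D_{LT}(V(\tau^{-1}))=\Omega(W)$. For finite $V$ the assertion is the combination of Cor.\ \ref{four-term} and Prop.\ \ref{comparison}.

In general we take the projective limit of the sequences for $W_m:=W/\pi^mW$. It has the right terms: $\Omega(W)=\varprojlim_m\Omega(W_m)$ since $\bA$ is complete, and $H^i(L_n,V)=\varprojlim_mH^i(L_n,V/\pi^mV)$ by the finiteness in (G) (\cite{NSW} Cor.\ 2.7.6). It is exact provided $R^1\varprojlim$ vanishes on the kernels and on the images of $\psi-1$. The kernels $h^1(W_m)$ are compact groups with continuous transition maps. The images $(\psi-1)\Omega(W_m)$ have surjective transition maps, because $\Omega(-)$ is exact. So $R^1\varprojlim$ vanishes in both cases.
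\end{proof}

\section{The Kummer map}\label{sec:Kummer}

We first recall the maps which occur in the reciprocity law. Let $u=(u_n)_n\in\varprojlim_nL_n^\times$, with Kummer class $\kappa(u)\in H^1_{Iw}(L_\infty/L,\mathbb{Z}_p(1))$. For $a\in o_L$ the twisted class $\kappa(u)\otimes at_0^*\in H^1_{Iw}(L_\infty/L,o_L(\tau))$ is given modulo $\pi^m$ by the Kummer classes of the $u_n\otimes at_0^*$ for $n\ge m$. By \cite{Col} Thm.\ A and Cor.\ 17 there is a unique $g_{u,t_0}\in o_L((Z))^\times$ with $g_{u,t_0}(t_{0,n})=u_n$ for all $n\ge1$, and it satisfies
\begin{equation}\label{f:Coleman}
 g_{u,t_0}([\pi](Z))=\prod_{[\pi](\lambda)=0}g_{u,t_0}(Z+_{LT}\lambda) \ .
\end{equation}

On $\Omega_L:=\bA_L\,d\omega$ we have the residue map $\Res(\sum_ia_i\omega^id\omega):=a_{-1}$. Fix $m\ge1$ and put $R:=o_L/\pi^mo_L$, so that $\Omega(R)=\Omega_L/\pi^m\Omega_L$. By (G) we have an isomorphism $\inv:h^2(R)\cong R$. Let $W$ in $\Rep_{o_L}(G_L)$ be killed by $\pi^m$ and put $W^\vee:=\Hom_{o_L}(W,R)$. Evaluation extends to an $\bA$-bilinear pairing
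\begin{equation*}
 \langle\ ,\ \rangle:(\bA\otimes W^\vee)\times(\Omega\otimes W)\longrightarrow\Omega\otimes R \ .
\end{equation*}
An element $\eta\in\Omega(W)$ is determined by the values $\Res\langle z,\eta\rangle$ for $z\in D_{LT}(W^\vee)$. For if $\eta\neq0$, then $\langle z,\eta\rangle\ne0$ for some such $z$, and then $\Res\langle\omega^iz,\eta\rangle\neq0$ for some $i\in\mathbb{Z}$. The Artin-Schreier sequence
\begin{equation*}
 0\longrightarrow W^\vee\longrightarrow\bA\otimes W^\vee\xrightarrow{\;\varphi-1\;}\bA\otimes W^\vee\longrightarrow0 \ ,
\end{equation*}
which is exact by devissage, has a connecting homomorphism
\begin{equation*}
 \partial_\varphi:D_{LT}(W^\vee)\longrightarrow H^1(H_L,W^\vee)=\varinjlim_nH^1(L_n,W^\vee) \ .
\end{equation*}
The map $Exp^*:h^1(W)\to\Omega(W)$ of \cite{SV} is by definition the transpose of $\partial_\varphi$ for the residue pairing and the Tate pairing. In other words it is characterized by
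\begin{equation}\label{f:Exp}
 \Res\langle z,Exp^*(x)\rangle=\inv(x\cup\partial_\varphi(z)) \qquad\text{for all $z\in D_{LT}(W^\vee)$.}
\end{equation}
For general coefficients it is the projective limit of these maps.

\begin{theorem}\label{main2}
We have $Exp^*=-j$ for any $V$ in $\Rep_{o_L}(G_L)$. For $u\in\varprojlim_nL_n^\times$ and $a\in o_L$ we have
\begin{equation*}
 Exp^*(\kappa(u)\otimes at_0^*)=-a\,\frac{\dinv\,g_{u,t_0}}{g_{u,t_0}}(\omega) \qquad\text{in $\Omega(T^*)^{\psi=1}=\bA_L^{\psi=1}$.}
\end{equation*}
\end{theorem}

The sign is due to the order of the two classes of degree one in \eqref{f:Exp}. For the proof we need two lemmas about power series. Both use that, by Weierstrass division, $1,\omega,\ldots,\omega^{q-1}$ is also a basis of $o_L[[\omega]]$ over $\varphi(o_L[[\omega]])$, so that $\mathrm{Tr}$ and $\mathrm{Norm}$ restrict to the trace and the norm of this extension.

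\begin{lemma}\label{Coleman-lift}
For $u\in\varprojlim_nL_n^\times=\bE_L^\times$ we have $\hat{u}=g_{u,t_0}(\omega)$. In particular, the $\psi$-invariant form $\eta_0:=\ell(\ob)$ lies in $d\omega/\omega+o_L[[\omega]]d\omega$.
\end{lemma}
\begin{proof}
Replacing $u$ by $u^{-1}$ if necessary we may assume that $g_{u,t_0}\in o_L[[Z]]$. The $q$ substitutions $Z\mapsto Z+_{LT}\lambda$ are distinct embeddings of $o_L[[Z]]$ over $\varphi(o_L[[Z]])$, so their product is the norm. Hence \eqref{f:Coleman} says that $g_{u,t_0}(\omega)$ is fixed by $\cN$. It lifts $u$ by (N), because $g_{u,t_0}(t_{0,n})=u_n$. Finally, a unit of $o_L((Z))$ which reduces to $Z$ lies in $Z\,o_L[[Z]]^\times$.
\end{proof}

\begin{lemma}\label{residue}
$\Res\circ\,\psi=\Res$ on $\Omega_L$.
\end{lemma}
\begin{proof}
Modulo any power of $\pi$ the $o_L$-module $\Omega_L$ is spanned by $\eta_0$, by $o_L[[\omega]]d\omega=o_L[[\omega]]\otimes T$, and by the forms $\omega^{i-1}d\omega$ with $i<0$. The operator $\psi$ fixes $\eta_0$ and preserves $o_L[[\omega]]\otimes T$. By Lemma \ref{dlog} the form $i\,\psi(\omega^{i-1}d\omega)=\pi\,d\psi(\omega^i)$ is exact. So $\psi(\omega^{i-1}d\omega)$ has residue zero for $i\neq0$.
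\end{proof}

We normalize the reciprocity map $rec_F$ of a finite extension $F/L$ so that prime elements give the arithmetic Frobenius. Then
\begin{equation}\label{f:lcft}
 \inv(\chi\cup\kappa(v))=\chi(rec_F(v)) \qquad\text{for $\chi\in H^1(F,R)$ and $v\in F^\times$.}
\end{equation}
This is the cohomological description of $rec_F$ (\cite{Se1} XIV \S1 Prop.\ 3).\footnote{We may assume that $\chi$ has values in $\mathbb{Z}/p^r\mathbb{Z}$. The cited formula has the cup product of $v$ with the Bockstein of $\chi$ on its left hand side. That cocycle differs from $\chi\cup\kappa(v)$ by the coboundary of $\sigma\mapsto\sigma(\alpha)^{\tilde{\chi}(\sigma)}$, where $\alpha^{p^r}=v$ and $\tilde{\chi}$ is a $\mathbb{Z}$-valued lift of $\chi$.} For the theorem we need it only when $\chi$ is unramified.

\begin{proposition}\label{pairing}
With $W$ and $R$ as above we have:
\begin{itemize}
 \item[i.] $\beta\langle z,j(x)\rangle=\partial_\varphi(z)\cup x$ in $h^2(R)$, for any $z\in D_{LT}(W^\vee)$ and $x\in h^1(W)$;
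 \item[ii.] $\inv\circ\,\beta=\Res$ on $\Omega(R)$.
\end{itemize}
\end{proposition}
\begin{proof}
i. Choose $b\in\bA\otimes W^\vee$ with $\varphi(b)-b=z$. Then $\partial_\varphi(z)$ is the class of the cocycle
\begin{equation*}
 c_\sigma:=(\sigma-1)b=(\sigma-1)\varphi(b)\in W^\vee \qquad\text{for $\sigma\in H_L$.}
\end{equation*}
The action $\sigma(r,w):=(r+c_\sigma(\sigma w),\sigma w)$ makes $R\oplus W$ into an extension of $W$ by $R$ in $\cC$, whose connecting homomorphisms are $\partial_\varphi(z)\cup-$. By Prop.\ \ref{comparison}.i the class $e^2(\partial_\varphi(z)\cup x)$ is therefore represented by the cocycle $\sigma\mapsto(\id\otimes c_\sigma)(e^1(x))$. The map $\ell\otimes\id$ carries this cocycle to $\sigma\mapsto\langle c_\sigma,\eta\rangle$, where $\eta:=j(x)$.

Now put $\xi:=\langle\varphi(b),\eta\rangle\in\Omega\otimes R$. Since $\eta$ is fixed by $\psi$ and by $H_L$, the formula \eqref{f:projection} gives $\psi(\xi)=\langle b,\eta\rangle$, and we obtain
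\begin{equation*}
 (1-\psi)\xi=\langle z,\eta\rangle \qquad\text{and}\qquad (\sigma-1)\xi=\langle c_\sigma,\eta\rangle \ .
\end{equation*}
So the same cocycle represents $\delta\langle z,\eta\rangle=e^2(\beta\langle z,\eta\rangle)$.

ii. The map $\inv\circ\,\beta$ induces an isomorphism $\Omega(R)/(1-\psi)\Omega(R)\cong R$, and by Lemma \ref{residue} the map $\Res$ factors through this quotient as well. As $\Res(\eta_0)=1$ it suffices to show that $\inv\beta(\eta_0)=1$. Let $(u_n)_n$ be the sequence of prime elements corresponding to $\ob$. We apply i.\ with $W=R$, $z=1$, and $x=(\kappa(u_n))_n$. Then $j(x)=\eta_0$ by Prop.\ \ref{comparison}.ii. The equation $\varphi(b)-b=1$ can be solved modulo $\pi^m$ in the subring of $\bA$ formed by the integers of the maximal unramified extension of $L$, on which $\varphi$ is the arithmetic Frobenius. Hence $\partial_\varphi(1)$ is the unramified character sending this Frobenius to $1$. Now i.\ and \eqref{f:lcft} give $\inv\beta(\eta_0)=\inv(\partial_\varphi(1)\cup\kappa(u_n))=1$.
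\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main2}]
For finite coefficients Prop.\ \ref{pairing} gives
\begin{equation}\label{f:j-dual}
 \Res\langle z,j(x)\rangle=\inv(\partial_\varphi(z)\cup x)=-\inv(x\cup\partial_\varphi(z)) \ .
\end{equation}
Thus $-j$ satisfies \eqref{f:Exp}, and $Exp^*=-j$ follows for all $V$ by passing to the limit. By Prop.\ \ref{comparison}.ii for the modules $T^*/\pi^mT^*$ we have $j(\kappa(u)\otimes at_0^*)=\ell(u)\otimes at_0^*=a\,\dinv(\hat{u})/\hat{u}$. It remains to apply Lemma \ref{Coleman-lift}.
\end{proof}

The residue formula which \cite{SV} obtains from the Schmid-Witt formula, and which is the input for the computation of Coates-Wiles homomorphisms in \S8 there, now comes out as a consequence.

\begin{corollary}
For $z\in\bA_L$ and $u\in\varprojlim_nL_n^\times$ we have
\begin{equation*}
 \partial_\varphi(z)(rec(u))=\Res\Big(z\,\frac{d\hat{u}}{\hat{u}}\Big) \ ,
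\end{equation*}
where $rec(u):=(rec_{L_n}(u_n))_n\in H_L^{ab}$.
\end{corollary}
\begin{proof}
Modulo any $\pi^m$ this is \eqref{f:j-dual} for $W=R$ and $x=\kappa(u)$, combined with \eqref{f:lcft}.
\end{proof}

The weak topology and Tate's duality theorem have played no role so far. We use them only to recover the supplement \cite{SV} Remark 5.14 to the exact sequence.

\begin{remark}
The map $\beta$ coincides with the last map in the exact sequence of \cite{SV}. The maps $j$ and $\beta$ are continuous for the weak topology on $D_{LT}(V(\tau^{-1}))$, and hence $o_L[[\Gamma_L]]$-linear.
\end{remark}
\begin{proof}
By passage to the limit we may assume that $W=V(-1)$ is finite. Any $w\in H^0(H_L,W^\vee)$ is a morphism $W\to R$ in $\cC$. So the naturality of $\beta$ and Prop.\ \ref{pairing}.ii give $\inv(\beta(\eta)\cup w)=\Res\langle w,\eta\rangle$. By local Tate duality these identities determine $\beta(\eta)$. They say that $\beta$ is the transpose of the inclusion $H^0(H_L,W^\vee)\subseteq D_{LT}(W^\vee)$, which is the definition in \cite{SV}. Together with \eqref{f:j-dual} they also show that $j$ and $\beta$ have closed graphs. The groups $h^i(W)$ are compact, and the finitely generated $R((\omega))$-module $\Omega(W)$ is locally compact and $\sigma$-compact. A homomorphism with closed graph between such groups is continuous by the open mapping theorem (\cite{HR} Thm.\ 5.29).
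\end{proof}

\end{document}
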